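\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{The Capacity of Private Information Retrieval from Heavily Colluding Coded Servers with Any Number of Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $M$ files is stored on $N$ servers by an $(N,K)$ maximum distance separable (MDS) code, and a user wants one file without revealing its index to any $T$ servers. For $2\le K,T\le N-1$, the capacity $C$ of this private information retrieval (PIR) problem has been known only in a few cases with $M=2$. We treat the whole range $K+T>N$, for every linear MDS code and with no restriction on the retrieval scheme. Put $c=(N-K)(N-T)$ and
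\[
\Phi_M=\frac{N}{KT}\Big((K+T-N)M+\frac cT\Big(1-\Big(1-\frac TN\Big)^M\Big)\Big).
\]
If $c\le K$, then $1/C=\Phi_M$ for every $M$. If $c>K$, then $1/C-\Phi_M$ is of order exactly $1/M$. We also show, for all parameters, that coded servers have the same capacity as replicated servers if and only if $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor \emph{et al.} \cite{Chor}, lets a user fetch a file from several servers while keeping its index secret. For long files the main cost is the download. The largest possible ratio of file length to download is called the capacity.

Sun and Jafar \cite{SJ} found the capacity for $M$ files replicated on $N$ servers. Two features of real systems were then added separately. If the files are stored by an $(N,K)$ MDS code, the capacity is $(1+\rho+\dots+\rho^{M-1})^{-1}$ with $\rho=K/N$ \cite{BU}. If they are replicated but any $T$ servers may collude, the same formula holds with $\rho=T/N$ \cite{SJT}. The model without collusion is now well understood. Tian, Sun and Chen \cite{TSC} attained its capacity with short files by using cyclically shifted queries. Zhu, Yan, Qi and Tang \cite{ZYQT} and Zhou \emph{et al.} \cite{ZTSL} did the same for coded servers.

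The capacity with both coding and collusion has remained open. For $K+T\le N$ and Reed--Solomon storage, Freij-Hollanti \emph{et al.} \cite{FGHK} achieved the rate $1-(K+T-1)/N$. They conjectured that the formula above holds with $\rho=(K+T-1)/N$. Sun and Jafar \cite{SJC} disproved this. They also found the capacity for two files when $K=N-1$ and when $(N,K,T)=(4,2,3)$, and showed that it tends to $0$ as $M$ grows whenever $K+T>N$. Further schemes are given in \cite{ZG,STXZ}, and optimality within classes of linear schemes is studied in \cite{HFLH,STXZ,SZ}. To our knowledge, the capacity was not known for any instance with $M\ge3$ and $2\le K,T\le N-1$; see the recent accounts in \cite{STXZ,SZ}.

This paper determines it for infinite families of such instances, and determines it up to a vanishing term throughout the range $K+T>N$. Write
\begin{equation}\label{eq:Phi}
\kappa=K+T-N,\qquad c=(N-K)(N-T)=KT-N\kappa,\qquad
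\Phi_M=\frac{N}{KT}\Big(\kappa M+\frac cT\Big(1-\Big(1-\frac TN\Big)^M\Big)\Big).
\end{equation}
The contributions, summarized in Table \ref{tab}, are as follows.
\begin{enumerate}
\item For $K+T>N$ and $c\le K$, the capacity is $1/\Phi_M$ for every $M$. This includes single-parity storage with any number of colluding servers.
\item For $K+T>N$ and $c>K$, we prove $1/C=\Phi_M+\Theta(1/M)$. Thus the threshold $c\le K$ is sharp, and $C\sim KT/(N\kappa M)$ in the whole range $K+T>N$.
\item For all parameters, we find exactly when MDS coding causes no loss of capacity compared with replication.
\end{enumerate}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Capacity of PIR from Colluding Coded Servers}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Case & Sun--Jafar \cite{SJC} & This paper\\ \hline
$K+T>N$, $c\le K$ & exact for $M=2$, $K=N-1$, and for $(N,K,T,M)=(4,2,3,2)$ & $1/C=\Phi_M$ for all $M$\\ \hline
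$K+T>N$, $c>K$ & $C\to0$ as $M\to\infty$ & $1/C=\Phi_M+\Theta(1/M)$\\ \hline
$C$ equals the replicated capacity & $(N,K,T,M)=(4,2,3,2)$ & iff $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$\\ \hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. The inequality $1/C\ge\Phi_M$ is in essence the recursion by which \cite{SJC} shows $C\to0$. The idea of using query spaces that look alike to any $T$ servers but span different dimensions is also from \cite{SJC}. The cyclic shift is from \cite{TSC,ZYQT,ZTSL}. Studying the equality cases of a converse follows \cite{TSC,ZYQT}, and our correction of nearly private queries resembles the correction of almost $k$-wise independent distributions in \cite{AGM}.

The new ingredients are two. The schemes plant linear relations in queries that look uniformly random to any $T$ servers, and these relations align the interference of arbitrarily many files. The converse is a stability argument, which shows that near-optimality for $M$ files forces a rigid structure on every small set of files.

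Section \ref{sec:model} gives the model. Section \ref{sec:schemes} presents the schemes and the main theorems, Section \ref{sec:ach} analyzes the schemes, and Section \ref{sec:conv} proves the converses. Section \ref{sec:concl} concludes. We use the following notation.
\begin{itemize}
\item $[a:b)=\{a,\dots,b-1\}$, and $X_S=(X_t)_{t\in S}$.
\item For a vector $g$ of length $d$ and a matrix $\cQ$, we write $g\otimes\cQ=(g(0)\cQ,\dots,g(d-1)\cQ)$, with the blocks side by side.
\item Entropies and lengths are measured in $q$-ary symbols.
\end{itemize}

\section{System Model}\label{sec:model}

Fix $M\ge2$ and $2\le K,T\le N-1$. Fix vectors $g_0,\dots,g_{N-1}\in\F_q^K$, any $K$ of which are linearly independent. The files $W_0,\dots,W_{M-1}$ are independent uniform $\lambda\times K$ matrices over $\F_q$, so the file length is $L=K\lambda$. Server $t$ stores
\[
y_t=(y_{i,t})_{i\in[0:M)},\qquad y_{i,t}=W_i\,g_t .
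\]
A user who wants $W_\theta$ proceeds in three phases.
\begin{enumerate}
\item \emph{Query Phase:} The user draws queries $Q^{[\theta]}=(Q^{[\theta]}_t)_{t\in[0:N)}$ independently of the files and sends $Q_t^{[\theta]}$ to server $t$.
\item \emph{Answer Phase:} Server $t$ returns a string $A_t^{[\theta]}$, which may be any function of $Q_t^{[\theta]}$ and $y_t$. Its length $\ell_t$ is determined by the query.
\item \emph{Decoding Phase:} The user computes $W_\theta$ from the queries and answers.
\end{enumerate}
A PIR scheme must satisfy the following.
\begin{itemize}
\item \textbf{Correctness:} $H(W_\theta\mid A^{[\theta]}_{[0:N)},Q^{[\theta]})=0$ for every $\theta$.
\item \textbf{Privacy:} For every set $S$ of $T$ servers, the distribution of $Q_S^{[\theta]}$ does not depend on $\theta$.
\end{itemize}
The download cost is $D=\mathbb{E}[\sum_t\ell_t]$, and the rate is $L/D$.

\begin{Definition}
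The capacity $C$ of the given storage code is the supremum of the rates of all PIR schemes, over all $\lambda$.
\end{Definition}

\section{New Coded Linear PIR Schemes}\label{sec:schemes}

We work over an extension field $\F$ of $\F_q$. This is allowed because the storage code is $\F_q$-linear, so groups of rows of a file can be read as rows over $\F$. In this section and the next, $\lambda$ counts rows over $\F$. All dimensions are fixed while $|\F|\to\infty$. The notation $o(1)$ refers to this limit, and ``w.h.p.'' means with probability $1-o(1)$.

The three schemes below are correct w.h.p.\ and private up to statistical distance $o(1)$. Lemma \ref{lem:exact} will remove both defects at no cost in rate.

Fix column vectors $h_0,\dots,h_{N-1}\in\F^T$, any $T$ of which are independent. For a matrix $\cQ$ with $\lambda$ columns, the entries of $\cQ y_{i,t}$ are the linear forms in $W_i$ given by the rows of $g_t\otimes\cQ$.

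\subsection{Two Building Blocks}

\emph{Planted queries.} Suppose $\kappa\ge1$. Let $\Lambda,u,w,r$ be positive integers with
\begin{equation}\label{eq:plantpar}
Tr\le w\le u,\qquad T(u-r)=\kappa\Lambda .
\end{equation}
Let $\mathbb{V}$ be the space of $u\times\Lambda$ matrices that vanish at some prescribed positions in the first $u-w$ rows. The \emph{planted distribution} on $\mathbb{V}^N$ is generated as follows. Draw independent uniform matrices $\cR_t\in\F^{Tr\times(u-r)}$. Let $\cH_t$ be the $Tr\times u$ matrix consisting of $\cR_t$ followed by the $r$ columns of the Kronecker product of $h_t$ and $I_r$. Then draw $(\cQ_t)_t$ uniformly among the elements of $\mathbb{V}^N$ that satisfy
\begin{equation}\label{eq:plant}
\sum_{t=0}^{N-1}g_t\otimes\cH_t\cQ_t=0 .
\end{equation}
The matrices $\cH_t$ are kept by the user. We write $\cH_t'$ for the last $w$ columns of $\cH_t$. Since $w-r\ge(T-1)r$, each $\cH'_t$ has rank $Tr$ w.h.p.

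\emph{Labelled sums.} A \emph{label} is an element $b=(b_0,\dots,b_{M-1};j)$ of $\mathbb{Z}_N^M\times[0:m)$, where $m$ is a parameter. File $i$ is \emph{active} at $b$ if $b_i$ lies in a fixed subset of $\mathbb{Z}_N$. For every file $i$ and every label $b$ at which it is active, server $t$ receives a row vector $v_{i,t}(b)\in\F^\lambda$. For every label at which some file is active, it returns
\begin{equation}\label{eq:sum}
\sum_{i\text{ active at }b}v_{i,t}(b)\,y_{i,t}.
\end{equation}
Let $b\oplus t$ be the label obtained by adding $t$ to the coordinate $b_\theta$. The vectors $v_{\theta,t}(b)$ are independent and uniform. For $i\ne\theta$, the user generates vectors $d_{i,t}(b)$ as specified below and sets
\begin{equation}\label{eq:shift}
v_{i,t}(b\oplus t)=d_{i,t}(b).
\end{equation}
This is well defined because the shift does not affect whether $i$ is active.

\subsection{The Schemes}

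\textbf{Scheme I} (for $\kappa\ge1$ and $c\le K$). Use labels with $m=c$, and let file $i$ be active when $b_i\in[0:T)$. Put
\[
\lambda=T^2N^M,\qquad e=\kappa\lambda/T,\qquad r=cTN^{M-1},\qquad u=e+r=K\lambda/N .
\]
Each file is active at $r$ labels.
\begin{enumerate}
\item \emph{Query Phase:} For each $i\ne\theta$, independently, draw planted matrices with $\Lambda=\lambda$ and $w=u$. Condition \eqref{eq:plantpar} holds because $Tr=c\lambda/N\le u$. For server $t$, call the first $e$ rows $\cP_{i,t}$, and use the last $r$ rows as the vectors $d_{i,t}(b)$, in an order common to all servers. Draw the $e\times\lambda$ matrices $\cP_{\theta,t}$ uniformly. Server $t$ receives all $\cP_{i,t}$ and all $v_{i,t}(b)$.
\item \emph{Answer Phase:} Server $t$ returns $\cP_{i,t}y_{i,t}$ for every $i$, and the sums \eqref{eq:sum}.
\end{enumerate}

\textbf{Scheme II} (for $\kappa\ge1$ and $M\ge1+K(T-1)/\kappa$). Since $K(T-1)-(N-1)\kappa=c-(N-T)\ge0$, we have $M\ge N$. Hence $\Delta=T(M-1)-N(T-1)$ is positive. Put
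\[
\lambda=T\Delta,\qquad e=T\big(\kappa(M-1)-K(T-1)\big),\qquad r=(M-1)c,\qquad w=Tr .
\]
Direct substitution gives
\begin{equation}\label{eq:II}
Ne+w=K\lambda,\qquad e+(T-1)c=\kappa\lambda/T,\qquad \lambda-e-Tc=T(N-K)(M-N)\ge0 .
\end{equation}
\begin{enumerate}
\item \emph{Query Phase:} Treat the undesired files as one file with $\Lambda=(M-1)\lambda$ rows. Draw planted matrices with $u=(M-1)e+w$, where $\mathbb{V}$ requires the first $(M-1)e$ rows to be block diagonal with $e\times\lambda$ blocks. Condition \eqref{eq:plantpar} follows from \eqref{eq:II}. For server $t$, call the diagonal blocks $\cP_{i,t}$, and split the last $w$ rows into $w\times\lambda$ blocks $\cD_{i,t}$, $i\neq\theta$. Draw $\cP_{\theta,t}$ and $\cD_{\theta,t}$ uniformly. Server $t$ receives $\cP_{i,t}$ and $\cD_{i,t}$ for all $i$.
\item \emph{Answer Phase:} Server $t$ returns $\cP_{i,t}y_{i,t}$ for every $i$, and $\sum_i\cD_{i,t}y_{i,t}$.
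\end{enumerate}

\textbf{Scheme III} (for $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$). Use labels with $m=K$, and let file $i$ be active when $b_i\in[T:N)$. Put $\lambda=(N-T)N^M$, so that each file is active at $K\lambda/N$ labels. For $i\ne\theta$, call a label \emph{$i$-pure} if $i$ is active there and no file other than $i$ and $\theta$ is. There are $e=KN(N-T)T^{M-2}$ such labels, and $e\le K\lambda/N$. The hypothesis says that $(T-1)e\ge(K-1)\lambda$. Thus $z=K\lambda-Te$ satisfies $0<z\le\lambda-e$.
\begin{enumerate}
\item \emph{Query Phase:} Do the following independently for each $i\ne\theta$. Draw a uniform $\cC\in\F^{K\lambda\times z}$ and put $\cC_t=(g_t\otimes I_\lambda)\cC$. Set $\mathcal{Z}(b)=0$ at $i$-pure labels, and draw $\mathcal{Z}(b)\in\F^{T\times z}$ uniformly at the other labels where $i$ is active. Draw each $d_{i,t}(b)$ uniformly subject to
\begin{equation}\label{eq:III}
d_{i,t}(b)\,\cC_t=h_t^\top\mathcal{Z}(b).
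\end{equation}
If some $\cC_t$ has rank less than $z$, which has probability $o(1)$, draw all $d_{i,t}(b)$ uniformly instead. Server $t$ receives all $v_{i,t}(b)$.
\item \emph{Answer Phase:} Server $t$ returns the sums \eqref{eq:sum}.
\end{enumerate}

Decoding is described in Section \ref{sec:correct}. Our main results are the following two theorems. They hold for every linear MDS code over every finite field.

\begin{Theorem}\label{thm:main}
Let $K+T>N$.
\begin{enumerate}
\item If $c\le K$, then $1/C=\Phi_M$ for every $M\ge2$.
\item If $c>K$, there are constants $a,a'>0$, depending only on $N$, such that for every $M\ge2$,
\[
\Phi_M+\frac aM\le\frac1C\le\Phi_M+\frac{a'}M .
\]
More precisely, for $M\ge1+K(T-1)/\kappa$,
\begin{equation}\label{eq:Psi}
\frac1C\le\Psi_M:=\frac{N}{KT}\Big(\kappa M+\frac{c\,(M-T)}{T(M-1)-N(T-1)}\Big).
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:free}
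The capacity equals $\big(1+\frac TN+\dots+(\frac TN)^{M-1}\big)^{-1}$ if and only if
\begin{equation}\label{eq:free}
K(T-1)T^{M-2}\ge(K-1)N^{M-1}.
\end{equation}
Otherwise it is strictly smaller.
\end{Theorem}

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:free}]
Achievability is shown in Section \ref{sec:ach}. The converses are Lemma \ref{lem:rec}, Theorem \ref{thm:gap} and Theorem \ref{thm:nec}.
\end{IEEEproof}

\begin{Corollary}
If $K=N-1$, then for all $T$ and $M$,
\[
\frac1C=\frac{N}{(N-1)T}\Big((T-1)M+\frac{N-T}{T}\Big(1-\Big(1-\frac TN\Big)^M\Big)\Big).
\]
\end{Corollary}

For $M=2$ this is the value $C=(N^2-N)/(2N^2-3N+T)$ of \cite{SJC}. Theorem \ref{thm:free} also reaches into the range $K+T\le N$. For instance, $(N,K,T,M)=(20,2,15,3)$ has capacity $16/37$.

\subsection{An Illustrative Example}

Take $(N,K,T,M)=(3,2,2,3)$ with the parity code $g_0+g_1+g_2=0$. Then $\kappa=c=1$, and Scheme I has $\lambda=108$, $e=54$, $r=18$ and $u=72$.

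For this code, \eqref{eq:plant} says that $\cH_0\cQ_0=\cH_1\cQ_1=\cH_2\cQ_2$. So for an undesired file, the three $72$-dimensional query spaces share a subspace of dimension $36$. Two generic $72$-dimensional subspaces of $\F^{108}$ already meet in dimension $36$. A pair of servers therefore sees nothing unusual.

Let $\theta=0$ and consider the label $b=(0,1,2)$. File $1$ is active there and file $2$ is not. Write $n_t=d_{1,t}(b)y_{1,t}$. At the labels $b\oplus t$, servers $0$, $1$ and $2$ return
\[
v_{0,0}(0,1,2)\,y_{0,0}+n_0,\qquad v_{0,1}(1,1,2)\,y_{0,1}+n_1,\qquad n_2 .
\]
The planted relation gives two equations in $n_0,n_1,n_2$, whose right-hand sides are computed from the answers $\cP_{1,t}y_{1,t}$. The user solves for $n_0$ and $n_1$ and obtains two desired symbols.

Each server returns $3\cdot54+26=188$ symbols, and $L=216$. The rate is $216/564=18/47=1/\Phi_3$.

\section{The Achievability of the New Schemes}\label{sec:ach}

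We use the Schwartz--Zippel lemma \cite{Sch} in the following form. If the entries of a matrix of fixed size are linear in some variables, then a uniform choice of the variables attains the largest possible rank w.h.p. The next lemma, proved in the Appendix, supplies the ranks we need.

\begin{Lemma}\label{lem:rank}
Let $f_t\in\F^d$, $t\in S$, be vectors such that every set of at most $d$ of them is independent, and let $a_t\le\lambda$. For uniform $\cQ_t\in\F^{a_t\times\lambda}$, the rows of the matrices $f_t\otimes\cQ_t$ together have rank $\min\{\sum_ta_t,\,d\lambda\}$ w.h.p.
\end{Lemma}

\subsection{Proof of Correctness}\label{sec:correct}

In Schemes I and III, define for each label $b$
\[
n_t(b)=\sum_{i\ne\theta\text{ active at }b}d_{i,t}(b)\,y_{i,t}.
\]
By \eqref{eq:shift}, the answer of server $t$ at $b\oplus t$ is $n_t(b)$ if $\theta$ is inactive at $b\oplus t$. Here an answer that is not sent is read as $0$. If $\theta$ is active, the answer is $n_t(b)+v_{\theta,t}(b\oplus t)y_{\theta,t}$. As $t$ runs over $[0:N)$, the value $b_\theta+t$ runs over $\mathbb{Z}_N$.

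In both schemes it suffices to find all $n_t(b)$. The user then holds $K\lambda/N$ independent uniform linear forms in $y_{\theta,t}$ for each $t$. By Lemma \ref{lem:rank}, these determine $W_\theta$ w.h.p.

\emph{Scheme I.} By \eqref{eq:plant}, for each $i\ne\theta$ active at $b$, the vector $\sum_th_t\,d_{i,t}(b)y_{i,t}$ is a known linear function of the answers $\cP_{i,t}y_{i,t}$. So the user knows $\sum_th_tn_t(b)$. File $\theta$ is inactive at $b\oplus t$ for exactly $N-T$ servers, and these reveal their $n_t(b)$. The other $T$ values follow because any $T$ of the $h_t$ are independent.

\emph{Scheme II.} By \eqref{eq:plant}, the answers $\cP_{i,t}y_{i,t}$ determine $\sum_t\cH_t'\sum_{i\ne\theta}\cD_{i,t}y_{i,t}$. So the user obtains $\sum_t\cH_t'\cD_{\theta,t}y_{\theta,t}$. The square matrices $\cH'_t$ are invertible w.h.p. In that case $\sum_tg_t\otimes\cH_t'\cD_{\theta,t}$ is a uniform $w\times K\lambda$ matrix, independent of the $\cP_{\theta,t}$. The $Ne$ rows of the matrices $g_t\otimes\cP_{\theta,t}$ are independent w.h.p., by Lemma \ref{lem:rank}. Since $Ne+w=K\lambda$, the user recovers $W_\theta$ w.h.p.

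\emph{Scheme III.} Fix $i\ne\theta$, and suppose that all $\cC_t$ have rank $z$. Let $U$ be the left null space of $\cC$, which has dimension $Te$. Let $U_t=\{g_t\otimes v:v\cC_t=0\}\subseteq U$. Given $\cC$, the forms $g_t\otimes d_{i,t}(b)$ at $i$-pure labels are independent uniform elements of $U_t$.

By Lemma \ref{lem:privIII} below and Lemma \ref{lem:rank}, the $Te$ such forms of any $T$ servers are linearly independent w.h.p. Hence, w.h.p., $\cC$ is such that
\begin{equation}\label{eq:rado}
\dim\sum_{t\in J}U_t\ge\min\{|J|,T\}\,e\ge|J|\,\frac{Te}N\qquad\text{for all }J\subseteq[0:N).
\end{equation}
Server $t$ directly reveals $Te/N$ of its $e$ pure forms, namely those for which $\theta$ is inactive at $b\oplus t$. Rado's theorem \cite{Rado} says that a family of subspaces has linearly independent representatives if the sum of any $j$ members has dimension at least $j$. Apply it to $Te/N$ copies of each $U_t$. By \eqref{eq:rado} and the Schwartz--Zippel lemma, the $Te$ revealed forms are independent w.h.p. The user then knows the value on $W_i$ of every form in $U$.

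Next choose $\mathcal{X}(b)$ with $\mathcal{X}(b)\cC=\mathcal{Z}(b)$. By \eqref{eq:III}, $g_t\otimes d_{i,t}(b)-h_t^\top\mathcal{X}(b)$ lies in $U$. Summing over the undesired files shows that $n_t(b)$ equals a known quantity plus $h_t^\top x(b)$, for one unknown $x(b)\in\F^T$. File $\theta$ is inactive at $b\oplus t$ for exactly $T$ servers. Their answers determine $x(b)$, and hence all $n_t(b)$.

\subsection{Proof of Privacy}

We show that the queries of any set $S$ of $T$ servers are within statistical distance $o(1)$ of uniform. The part for file $\theta$ is exactly uniform and independent of the rest, and \eqref{eq:shift} only permutes rows. So it suffices to treat the planted distribution and the distribution \eqref{eq:III}.

Both proofs use the same observation. Suppose a distribution gives at least $1-o(1)$ times the uniform probability to each point of a set of uniform measure $1-o(1)$. Then it is within $o(1)$ of uniform.

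Let $\kappa\ge1$. For $t\in S$, let $\bar g_t\in\F^\kappa$ be the image of $g_t$ modulo the span of the $N-T$ vectors $g_s$, $s\notin S$. Any $\kappa$ of the $\bar g_t$ are independent. Call $\cQ_S\in\mathbb{V}^T$ \emph{good} if
\begin{itemize}
\item[(a)] the first $u-r$ rows of the matrices $\bar g_t\otimes\cQ_t$, $t\in S$, together form a basis of $\F^{\kappa\Lambda}$;
\item[(b)] for each $j\in S$, the rows of the matrices $\bar g_t\otimes\cQ_t$, $t\in S\setminus\{j\}$, together with the first $u-w$ rows of $\bar g_j\otimes\cQ_j$, are independent.
\end{itemize}

\begin{Lemma}\label{lem:plant}
If a uniform element of $\mathbb{V}^T$ is good w.h.p., then the planted $\cQ_S$ is within $o(1)$ of uniform on $\mathbb{V}^T$.
\end{Lemma}
\begin{IEEEproof}
Let $\mathcal{E}$ be the event that $\cH_t'$ has rank $Tr$ for all $t\notin S$. It holds w.h.p.\ and is independent of $\cR_S$. On $\mathcal{E}$, the product $\cH_t\cQ_t$ can take any value for $t\notin S$. So, given all the $\cH_t$, the tuple $\cQ_S$ is uniform on the solutions of
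\begin{equation}\label{eq:local}
\sum_{t\in S}\bar g_t\otimes\cH_t\cQ_t=0 .
\end{equation}

Fix a good tuple $\widetilde\cQ_S$. By (a), exactly one value of $\cR_S$ makes it a solution of \eqref{eq:local}. This value has probability $|\F|^{-T^2r(u-r)}=|\F|^{-\kappa Tr\Lambda}$.

For this value, every $\cH_j'$ with $j\in S$ has rank $Tr$. Indeed, suppose $x\cH_j'=0$ with $x\ne0$. The vector $(x\cH_t)_{t\in S}$ is nonzero because the $h_t$, $t\in S$, are independent. By \eqref{eq:local} it is a linear dependency among the rows listed in (b), which is impossible.

Thus \eqref{eq:local} consists of $\kappa Tr\Lambda$ independent equations in $\cQ_S$, and
\[
\Pr(\cQ_S=\widetilde\cQ_S)\ge\Pr(\mathcal{E})\,|\F|^{-\kappa Tr\Lambda}\,\frac{|\F|^{\kappa Tr\Lambda}}{|\mathbb{V}|^T}=\frac{1-o(1)}{|\mathbb{V}|^T}.
\]
\end{IEEEproof}

We now check the hypothesis of Lemma \ref{lem:plant}. In Scheme I, (a) holds w.h.p.\ by Lemma \ref{lem:rank}, since $Te=\kappa\lambda$. Condition (b) holds w.h.p.\ since $(T-1)u\le\kappa\lambda$, which is equivalent to $c\le K$.

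In Scheme II, it is enough to exhibit one tuple for each rank condition. We choose tuples in which every row is supported on a single file, and apply Lemma \ref{lem:rank} file by file.
\begin{itemize}
\item For (a), support $(T-1)c$ of the first $w-r$ unconstrained rows on each file. By \eqref{eq:II}, each server then has $\kappa\lambda/T\le\lambda$ rows per file.
\item For (b), support $Tc$ of the $w$ unconstrained rows on each file. Per file, server $j$ then has $e$ rows and each other server has $e+Tc\le\lambda$ rows. The total is $\kappa\lambda$.
\end{itemize}

\begin{Lemma}\label{lem:privIII}
In Scheme III, for each $i\neq\theta$, the vectors $d_{i,t}(b)$ with $t\in S$ are jointly within $o(1)$ of uniform.
\end{Lemma}
\begin{IEEEproof}
At a label that is not $i$-pure, the tuple $(h_t^\top\mathcal{Z}(b))_{t\in S}$ is uniform. So the vectors at these labels are exactly uniform and independent of the rest.

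Collect the vectors at $i$-pure labels into $e\times\lambda$ matrices $\cP_t$. Call $\widetilde\cP_S$ good if the $Te$ rows of the matrices $g_t\otimes\widetilde\cP_t$ are independent and, for every server $k$, they span $\F^{K\lambda}$ together with the rows of $g_k\otimes I_\lambda$. A uniform tuple is good w.h.p. This follows from Lemma \ref{lem:rank}, applied to the $g_t$ and to their images modulo $g_k$, because $Te\le K\lambda$ and $(T-1)e\ge(K-1)\lambda$.

For a good tuple, the equations $\widetilde\cP_t\cC_t=0$, $t\in S$, say that the columns of $\cC$ lie in a certain space of dimension $z$. There are $(1-o(1))|\F|^{z^2}$ such matrices $\cC$ of rank $z$. For each of them, all $\cC_k$ have rank $z$ by the spanning property. Therefore
\[
\Pr(\cP_S=\widetilde\cP_S)\ge(1-o(1))\,|\F|^{z^2-K\lambda z-Te(\lambda-z)}=(1-o(1))\,|\F|^{-Te\lambda}.
\]
\end{IEEEproof}

The next lemma, proved in the Appendix, turns approximate schemes into exact ones. It applies because, in each of our schemes, the set of possible queries and the way a server answers them do not depend on $\theta$.

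\begin{Lemma}\label{lem:exact}
Consider $\F$-linear protocols with fixed file length $L$ and fixed download $D$, measured in symbols of $\F$. Suppose that each has a finite query space and query distributions with rational probabilities. Suppose also that, for every $\theta$, the answers determine $W_\theta$ w.h.p.\ and the queries of any $T$ servers are within $o(1)$ of uniform. Then $C\ge L/D$.
\end{Lemma}

\subsection{Proof of Performance}

Counting the labels at which some file is active, and using \eqref{eq:II} for Scheme II, we get
\begin{align*}
\text{Scheme I:}\quad&\frac DL=\frac{N\big(Me+c(N^M-(N-T)^M)\big)}{KT^2N^M}=\Phi_M,\\
\text{Scheme II:}\quad&\frac DL=\frac{N(Me+w)}{K\lambda}=\Psi_M,\\
\text{Scheme III:}\quad&\frac DL=\frac{NK(N^M-T^M)}{K(N-T)N^M}=1+\frac TN+\dots+\Big(\frac TN\Big)^{M-1}.
\end{align*}
Moreover,
\[
\Psi_M-\Phi_M=\frac{Nc}{KT^2}\Big(\Big(1-\frac TN\Big)^M+\frac{(N-T)(T-1)}{\Delta}\Big)=O(1/M).
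\]
For the finitely many $M$ not covered by Scheme II, downloading all files gives $1/C\le M$. By Lemma \ref{lem:exact}, this proves all achievability claims in Theorems \ref{thm:main} and \ref{thm:free}.

\section{The Converse Bounds}\label{sec:conv}

Fix any PIR scheme, linear or not. Write $A$ for all the answers and $W$ for all the files. For a set $\cU$ of files, let $H^\theta_\cU$ and $I^\theta_\cU$ denote entropy and mutual information when file $\theta$ is requested, conditioned on the queries and on all files \emph{outside} $\cU$. We use three facts.
\begin{itemize}
\item[\textbf{F1:}] A quantity that involves only functions of the files and the answers of at most $T$ servers does not depend on $\theta$. This follows from privacy, since the other queries are independent of the files given the queries of those servers.
\item[\textbf{F2:}] Under $H^\theta_\cU$, any $K$ of the $y_t$ are independent, have entropy $|\cU|\lambda$ each, and determine $W$. Also, $A_t$ is a function of $y_t$.
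\item[\textbf{F3:}] If $\theta\in\cU$ and $|\Gamma|\le K$, then $H^\theta_\cU(A|y_\Gamma)=(K-|\Gamma|)\lambda+H^\theta_{\cU\setminus\{\theta\}}(A|y_\Gamma)$. This holds because $A$ determines $W_\theta$.
\end{itemize}

We average over all symmetries. List the files in a uniformly random order $i_1,\dots,i_M$ and put $\cU_n=\{i_1,\dots,i_n\}$. Let $H_n^+$ be the average of $H^{i_n}_{\cU_n}$, in which the desired file is unknown. For $n<M$, let $H_n^-$ be the average of $H^{i_{n+1}}_{\cU_n}$, in which the desired file is known. Define $I_n^\pm$ in the same way. Servers and sets of servers appearing in these expressions are also chosen uniformly and averaged over. In particular, $S$ is a random set of $T$ servers and $B$ is its complement. Put
\[
u_n=H_n^\pm(A_t),\qquad e_n=u_n-u_{n-1},\qquad u_0=0 .
\]
The sign does not matter, by F1. Since the files are independent, $e_n$ is nonincreasing. Also $D\ge Nu_M$.

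\subsection{A Recursion with Explicit Slack}

Until Section \ref{sec:nec} we assume $\kappa\ge1$, so that $|B|<K$. Define the nonnegative quantities
\[
\omega_n=Nu_n-H_n^+(A),\qquad\sigma_n=I_n^-(A_S;y_B\mid A_B).
\]

\begin{Lemma}\label{lem:rec}
For $0\le n<M$,
\begin{equation}\label{eq:rec}
Nu_{n+1}=K\lambda+(N-T)u_n+n\kappa\lambda+\sigma_n+\omega_{n+1}.
\end{equation}
Consequently, $D\ge L\Phi_M$.
\end{Lemma}
\begin{IEEEproof}
We have $H_n^\pm(A|y_B)=H_n^\pm(A_S|y_B)$, and by F1 this does not depend on the sign. By F3 it increases by $\kappa\lambda$ with each increase of $n$, so it equals $n\kappa\lambda$. By F2,
\[
H_n^-(A)=H_n^-(A_B)+H_n^-(A_S|A_B)=(N-T)u_n+n\kappa\lambda+\sigma_n .
\]
Now \eqref{eq:rec} follows from $H_{n+1}^+(A)=K\lambda+H_n^-(A)$.

The sequence $u_n^*=L\Phi_n/N$, with $u_0^*=0$, solves \eqref{eq:rec} without its last two terms. So $x_n=u_n-u_n^*$ satisfies
\begin{equation}\label{eq:x}
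Nx_{n+1}=(N-T)x_n+\sigma_n+\omega_{n+1},\qquad x_0=0 .
\end{equation}
Hence $x_n\ge0$ for all $n$, and $D\ge Nu_M\ge L\Phi_M$.
\end{IEEEproof}

\subsection{Structure of Nearly Optimal Schemes}

In \eqref{eq:x}, slack at a small value of $n$ has only an exponentially small effect on $x_M$. The next lemma shows that such slack is nevertheless controlled by the last two steps of the recursion.

\begin{Lemma}\label{lem:descent}
For $1\le n<M$,
\[
\sigma_n\le\sigma_{M-1}+(M-1-n)\,(\sigma_{M-2}+\omega_{M-1}+\omega_M).
\]
\end{Lemma}
\begin{IEEEproof}
Work under $H_M^+$, so that $\theta=i_M$. Let $m$ be a random file other than $\theta$, and put
\[
\chi=H(W_m\mid A_S,y_{m,B})=\kappa\lambda-I(A_S;W_m)+I(A_S;y_{m,B}).
\]

We first bound $\chi$. Since $H(A_S)\ge Tu_M-\omega_M$ and $H(A_S|W_m)\le Tu_{M-1}$, we have $I(A_S;W_m)\ge Te_M-\omega_M$. Next,
\begin{align*}
I(A_S;y_{m,B})&\le I(A_S;A_B)+I(W_\theta;y_{m,B}\mid A_B)+I(A_S;y_{m,B}\mid A_B,W_\theta)\\
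&\le\omega_M+I(W_\theta;W_m\mid A_B)+\sigma_{M-1}.
\end{align*}
The files are independent, and by F2 the answers in $B$ are independent given any set of files. So
\[
I(W_\theta;W_m\mid A_B)=I(W_\theta;A_B\mid W_m)-I(W_\theta;A_B)=(N-T)(e_{M-1}-e_M).
\]
Together these give $\chi\le\kappa\lambda+(N-T)e_{M-1}-Ne_M+2\omega_M+\sigma_{M-1}$. Subtracting \eqref{eq:rec} for $n=M-2$ from \eqref{eq:rec} for $n=M-1$, we obtain
\[
\chi\le\sigma_{M-2}+\omega_{M-1}+\omega_M .
\]

Now let $\cJ=\{i_{n+1},\dots,i_{M-1}\}$. By symmetry, $\sigma_n=I(A_S;y_B\mid A_B,W_\theta,W_\cJ)$. The variable $y_{\cJ,B}$ is a function of $W_\cJ$ and also a function of $y_B$. Hence
\begin{align*}
\sigma_n&\le I(A_S,W_\cJ;y_B\mid A_B,W_\theta,y_{\cJ,B})\\
&\le I(A_S;y_B\mid A_B,W_\theta,y_{\cJ,B})+H(W_\cJ\mid A_S,y_{\cJ,B})\le\sigma_{M-1}+|\cJ|\chi .
\end{align*}
\end{IEEEproof}

Let $p_n=n\lambda-u_n=H_n^\pm(y_t|A_t)$. This measures how much of its content on $n$ files a server withholds. The threshold $c=K$ enters through the next lemma.

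\begin{Lemma}\label{lem:rigid}
For $1\le n<M$,
\[
(c-K)\,p_n\le c\,\sigma_n+K(N-K-1)\,p_{n-1}.
\]
\end{Lemma}
\begin{IEEEproof}
Take $j\in S$ and $k\in B$, and put $S'=S\setminus\{j\}$. The quantity
\[
\eta=I_n^\pm(A_{S'};y_k\mid A_k,y_{B\setminus\{k\}})
\]
involves the answers of only $T$ servers, so by F1 it does not depend on the sign. Under the sign $-$, the chain rule gives $\eta\le\sigma_n$.

From now on we work under the sign $+$. If $Z$ is a function of $y_{B\setminus\{k\}}$, then F2 gives
\[
I(A_{S'};y_k\mid A_k,Z)\le I(A_{S'},y_{B\setminus\{k\}};y_k\mid A_k)=\eta .
\]
By the chain rule, $I(A_{S'};y_B|A_B)\le(N-T)\eta$. Write $A_{-j}=(A_{S'},A_B)$ for all answers except that of server $j$. Then
\begin{equation}\label{eq:G}
G:=H(W|A_{-j})\ge H(y_B|A_B)-I(A_{S'};y_B|A_B)\ge(N-T)(p_n-\sigma_n).
\end{equation}

Put $\delta=H_n^+(W|A)$. By correctness and F2, $\delta=H_{n-1}^-(W|A)\le Kp_{n-1}$. For a random set $\Gamma$ of $K$ servers,
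\[
Kp_n\ge H(W|A_\Gamma)=\delta+H(A|A_\Gamma)\ge\delta+\sum_{j\notin\Gamma}H(A_j|A_{-j})=\delta+(N-K)(G-\delta).
\]
Substituting \eqref{eq:G} and the bound on $\delta$ finishes the proof.
\end{IEEEproof}

\subsection{A Lower Bound on the Gap}

\begin{Theorem}\label{thm:gap}
If $K+T>N$ and $c>K$, then every PIR scheme has $D/L\ge\Phi_M+a/M$, where $a>0$ depends only on $N$.
\end{Theorem}
\begin{IEEEproof}
Put $E=D-L\Phi_M\ge Nx_M$. All implied constants below depend only on $N$. By \eqref{eq:x}, each of $x_M$, $x_{M-1}$, $\sigma_{M-1}$, $\sigma_{M-2}$, $\omega_M$ and $\omega_{M-1}$ is $O(E)$. Lemma \ref{lem:descent} then gives $\sigma_n=O(ME)$ for all $n<M$. Since $p_0=0$ and $c-K\ge1$, Lemma \ref{lem:rigid} gives
\begin{equation}\label{eq:p}
p_n=O(ME)\qquad\text{for }n\le\min\{N,M-1\}.
\end{equation}

Suppose first that $M\le N$. Then \eqref{eq:x} gives $x_1\le N^{M-1}x_M=O(E)$. As $u_1^*=K\lambda/N$, we get $p_1\ge(1-K/N)\lambda-O(E)$. With \eqref{eq:p}, this shows $\lambda=O(ME)$.

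Suppose now that $M>N$. From the formula for $u_n^*$,
\[
u_M\le\frac{\kappa M\lambda}T+\frac{c\lambda}{T^2}+O(E),\qquad e_M\ge\frac{\kappa\lambda}T-O(E).
\]
Since $e_n$ is nonincreasing,
\[
u_N\le u_M-(M-N)e_M\le\frac{N\kappa\lambda}T+\frac{c\lambda}{T^2}+O(ME).
\]
Using $T-\kappa=N-K$, we obtain
\[
p_N\ge\frac{(N-K)(NT-N+T)}{T^2}\,\lambda-O(ME).
\]
With \eqref{eq:p}, this again shows $\lambda=O(ME)$. In both cases $E/L\ge a/M$.
\end{IEEEproof}

\subsection{When Coding Costs Nothing}\label{sec:nec}

We now drop the assumption $\kappa\ge1$ and put $\tau=T/N$.

\begin{Theorem}\label{thm:nec}
We always have $1/C\ge1+\tau+\dots+\tau^{M-1}$. If equality holds, then \eqref{eq:free} holds.
\end{Theorem}
\begin{IEEEproof}
The average entropy of $t$ answers is concave in $t$. Together with F1 and F3, this gives the chain of inequalities of \cite{SJT}:
\[
D\ge Nu_M\ge H_M^+(A),\qquad H_{n+1}^+(A)=L+H_n^-(A)\ge L+H_n^+(A_S)\ge L+\tau H_n^+(A).
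\]
The first claim follows.

Suppose that a sequence of schemes approaches equality. Write $\approx$ for equality up to a term whose ratio to $L$ tends to $0$ along the sequence. All the inequalities above are then tight in this sense. Since $T<N$, the relation $H_n^+(A_S)\approx\tau H_n^+(A)$ forces the concave function to be linear, so $H_n^+(A)\approx Nu_n$. It follows that $e_n\approx L\tau^{n-1}/N$. The following two gaps are nonnegative before averaging, so they vanish for every choice of $\theta$, $\cU$ and $S$.
\begin{itemize}
\item[\textbf{P1:}] If $\theta\notin\cU$, then $H^\theta_\cU(A|A_S)\approx0$.
\item[\textbf{P2:}] If $\theta\in\cU$, then $H^\theta_\cU(A)\approx\sum_tH^\theta_\cU(A_t)$, so the answers are nearly independent.
\end{itemize}
By F1, any $T$ answers are nearly independent for all $\theta$ and $\cU$.

Fix a server $k$ and a set $S'$ of $T-1$ other servers. For a file $m$ and a nonempty set $\cJ$ of other files, let $Z_{m,\cJ}=(A_{S'},y_{\cJ,k},W_m)$. In the rest of the proof, entropies are conditioned only on the queries and on the variables shown. We claim that
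\begin{equation}\label{eq:claim}
H(W_\cJ\mid Z_{m,\cJ})\approx0 .
\end{equation}
By F1, the left side does not depend on the requested file.

\textbf{Step 1.} For every server $t$, we have $I(A_t;W_\cJ|Z_{m,\cJ})\approx0$. By F1 we may assume that $m$ is requested. By P1, $A_t$ is then nearly determined by $A_{S'}$, $A_k$ and $W_m$. So it suffices to treat $t=k$, where
\[
I(A_k;W_\cJ|Z_{m,\cJ})\le I(A_k;W_\cJ\mid y_{\cJ,k},W_m)+I(A_k;A_{S'}\mid W_\cJ,W_m).
\]
The first term is $0$, because $A_k$ depends on $W_\cJ$ only through $y_{\cJ,k}$. The second is $\approx0$, because any $T$ answers are nearly independent.

\textbf{Step 2.} Suppose that the requested file lies outside $\cJ\cup\{m\}$, or that $\cJ\cup\{m\}$ contains all the files. Then the $N$ answers are nearly independent given $(W_\cJ,W_m)$. This is P2 in the first case and is trivial in the second. Hence, up to a negligible term, $I(A;W_\cJ|Z_{m,\cJ})$ is at most $\sum_tI(A_t;W_\cJ|Z_{m,\cJ})$. By Step 1,
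\begin{equation}\label{eq:step2}
I(A;W_\cJ\mid Z_{m,\cJ})\approx0 .
\end{equation}

\textbf{Step 3.} We prove \eqref{eq:claim} by downward induction on $|\cJ|$. If $|\cJ|=M-1$, request any $i\in\cJ$. Since $A$ determines $W_i$, \eqref{eq:step2} gives $H(W_i|Z_{m,\cJ})\approx0$. By F1 we may sum this over $i\in\cJ$, which gives \eqref{eq:claim}.

If $|\cJ|<M-1$, request a file $m'\notin\cJ\cup\{m\}$. The answers determine $W_{m'}$, so $(A,Z_{m,\cJ})$ determines $Z_{m',\cJ\cup\{m\}}$. By the induction hypothesis, $H(W_\cJ|A,Z_{m,\cJ})\approx0$. Together with \eqref{eq:step2}, this gives \eqref{eq:claim}.

Finally, take $\cJ=\{i\}$ in \eqref{eq:claim} and average over $i$, $m$, $k$ and $S'$. Then
\[
(K-1)\lambda\approx I(A_{S'};W_i\mid y_{i,k},W_m)\le I(A_{S'};W_i\mid W_m)\approx(T-1)e_{M-1}\approx\frac{(T-1)K\lambda\,\tau^{M-2}}N .
\]
Dividing by $\lambda$ and passing to the limit gives \eqref{eq:free}.
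\end{IEEEproof}

\begin{Remark}
The converses use the storage code only through its MDS entropy relations. They therefore also hold for nonlinear MDS codes and MDS array codes.
\end{Remark}

\section{Conclusion}\label{sec:concl}

For every linear MDS code with $K+T>N$, the optimal download per retrieved symbol equals $\Phi_M$ when $(N-K)(N-T)\le K$. Otherwise it exceeds $\Phi_M$ by a term of order exactly $1/M$. We have also characterized the parameters for which coded servers are as efficient as replicated ones.

The exact value of the $1/M$ term remains open, as does the exact capacity for $K+T\le N$ outside the range \eqref{eq:free}. Our schemes use long files, and we have not tried to reduce their length in the manner of \cite{ZYQT,ZTSL}.

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:rank}}

It suffices to give one choice with the stated rank. List the rows of all the $\cQ_t$ server by server, and let the $j$-th row be the unit vector at position $j\bmod\lambda$. Since $a_t\le\lambda$, the rows that use a given position belong to distinct servers.

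If $\sum_ta_t\le d\lambda$, each position is used at most $d$ times, so all rows of the matrices $f_t\otimes\cQ_t$ are independent. Otherwise each position is used at least $d$ times, and the rows span $\F^{d\lambda}$. \hfill$\blacksquare$

\subsection*{Proof of Lemma \ref{lem:exact}}

Let $\mu_\theta$ be the distribution of the query tuple, and let $\upsilon$ be the uniform distribution on tuples. Fix a rational $\epsilon\in(0,1)$. Choose $\F$ so large that the failure probability is at most $\epsilon$, and every marginal of $\zeta_\theta=\mu_\theta-\upsilon$ on at most $T$ servers has $\ell_1$-norm at most $\epsilon$.

\emph{Equalizing the marginals.} For a signed measure $\zeta$ and a set $J$ of servers, let $E_J\zeta$ be the product of the marginal of $\zeta$ on $J$ with the uniform distribution on the other coordinates. Then $E_JE_{J'}=E_{J\cap J'}$. Define the Hoeffding projections
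\[
\Pi_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}E_{J'} .
\]
They satisfy $\sum_{J\subseteq S}\Pi_J=E_S$. Also, $E_S\Pi_J$ equals $\Pi_J$ if $J\subseteq S$, and equals $0$ otherwise. Therefore
\[
\hat\zeta_\theta=\sum_{|J|\le T}\Pi_J\zeta_\theta
\]
has the same marginal as $\zeta_\theta$ on every set of $T$ servers, and $\|\hat\zeta_\theta\|_1\le3^N\epsilon$.

Write $\hat\zeta_\theta=\hat\zeta_\theta^+-\hat\zeta_\theta^-$ with nonnegative parts, and put
\[
\nu_\theta=\mu_\theta+\hat\zeta_\theta^-+\sum_{\theta'\ne\theta}\hat\zeta_{\theta'}^+ .
\]
On every set of $T$ servers, $\nu_\theta$ has the same marginal as $\upsilon+\sum_{\theta'}\hat\zeta_{\theta'}^+$, which does not depend on $\theta$. In particular, all the $\nu_\theta$ have the same total mass $\gamma\le1+M3^N\epsilon$. Also $\nu_\theta\ge\mu_\theta$.

\emph{Removing the failures.} Choose $n$ such that $n\epsilon$ and all values of all the $n\nu_\theta$ are integers. The user forms a list of $n\gamma$ query tuples, in which each tuple $Q$ appears $n\nu_\theta(Q)$ times, and orders the list uniformly at random. Any $T$ servers see a uniformly random ordering of a multiset that does not depend on $\theta$. So privacy is exact. At least $n(1-\epsilon)$ tuples in the list allow decoding.

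Let each file consist of $n(1-\epsilon)$ blocks, each of $L$ symbols from an extension $\F'$ of $\F$ with $|\F'|\ge n\gamma$. Encode these blocks into $n\gamma$ blocks by a fixed Reed--Solomon code over $\F'$. The storage code is linear, so each server can compute its share of every coded block. It answers its $j$-th query using the $j$-th coded block of each file.

The user recovers at least $n(1-\epsilon)$ coded blocks of $W_\theta$, and hence $W_\theta$, with no error. The rate is $(1-\epsilon)L/(\gamma D)$, which tends to $L/D$ as $\epsilon\to0$. \hfill$\blacksquare$

\end{document}
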